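# Large-time asymptotics of a KdV soliton gas with finitely many solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $2N$-soliton solutions of the KdV equation whose continuum limit is the soliton gas with two nonzero reflection coefficients, and we let the time grow together with $N$. In an explicit strip $|t|\le c_0N$, away from two fronts, the solution is a modulated elliptic wave with explicit phase. The error bound is uniform in $N$ and across the transition regions. Letting $N\to\infty$ gives large-time asymptotics of the gas on the whole line. The gas approximates the $2N$-soliton solution exactly on space-time scales $o(N^{2/3})$. We also find the sharp time, of order $N\log N$, at which the solution resolves into free solitons. This last transition is governed by a Painlevé III function.

## 1. Introduction

Soliton gases go back to Zakharov [1], and the theory of dense gases to El [2]. For the Korteweg–de Vries (KdV) equation
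$$u_t-6uu_x+u_{xxx}=0,$$
the primitive potentials of Dyachenko, Zakharov and Zakharov [3] give a deterministic model with two reflection coefficients. Girotti, Grava, Jenkins and McLaughlin [4] found its large-time behavior when one coefficient vanishes. Yan, Geng and Wei [5] treated two nonzero coefficients. They obtained the gas from $2N$ solitons as $N\to\infty$, and then derived elliptic asymptotics in three open sectors separated by two critical rays. Related gases for other equations appear in [6–8], and computations outside transition regions in [9].

The large-time results in these works take $N\to\infty$ first. Finite ensembles are studied in [10, 11], with other aims. Here we determine how long the formula of [5] describes the solitons from which it was derived, what replaces it afterwards, and what happens on the critical rays.

Let $0<a_1<b_1$, and let $r,\rho$ be analytic near $[a_1,b_1]$ and positive on it. Put
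$$h=\frac{b_1-a_1}{2N},\quad k_j=a_1+jh,\quad \theta(k)=xk-4tk^3,\quad B_N(k)=\prod_{j=1}^N\frac{k-k_{2j-1}}{k-k_{2j}}.$$
After the rotation $k\mapsto ik$, the pure-soliton problem of [5] is the following.

**Riemann–Hilbert problem 1.** Find a rational vector $Y=(Y_1,Y_2)$ with $Y(\infty)=(1,1)$ and $Y_1(k)=Y_2(-k)$, whose only poles in $\operatorname{Re}k\ge0$ are simple, with
$$\operatorname*{Res}_{k_j}Y_1=\big(re^{-2\theta}Y_2\big)(k_j)\operatorname*{Res}_{k_j}B_N\quad(j\text{ even}),\qquad
\operatorname*{Res}_{k_j}Y_2=-\big(\rho e^{2\theta}Y_1\big)(k_j)\operatorname*{Res}_{k_j}B_N^{-1}\quad(j\text{ odd}).$$

The $2N$-soliton solution is $u_N=2\partial_x\lim_{k\to\infty}k(Y_1-1)$. Its limit $u_\infty$ at fixed $(x,t)$ is the gas of [5] (Proposition 2.1).

For $0<\alpha<\beta$, let $K,E$ be the complete elliptic integrals of modulus $m=\alpha/\beta$. Set
$$\mathcal U(\vartheta;\alpha,\beta)=\beta^2-\alpha^2-2\beta^2\operatorname{dn}^2(2K\vartheta+K\,|\,m),\qquad R(k)=\sqrt{(k^2-\alpha^2)(k^2-\beta^2)}\sim k^2,$$
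$$c_1=\beta^2(E/K-1),\quad Q_1=k^2+c_1,\quad Q_2=k^4-\tfrac12(\alpha^2+\beta^2)k^2+\tfrac13\alpha^2\beta^2+\tfrac16(\alpha^2+\beta^2)c_1 .$$
Let $a=a_1+h/2$, $b=b_1+h/2$ and $U^\nu(k)=\int_a^b\log\left|\frac{k+s}{k-s}\right|\nu(s)\,ds$. We write $\nu$ for the minimizer of
$$\int_a^b(U^\nu+2\theta)\,\nu\,dk\quad\text{subject to}\quad|\nu|\le\frac1{2h}.\tag{1.1}$$
With $U^1$ the potential of the constant density $1$, define
$$x_+=\max_{[a,b]}\Big(4tk^2+\frac{U^1(k)}{2hk}\Big),\quad x_-=\min_{[a,b]}\Big(4tk^2-\frac{U^1(k)}{2hk}\Big),\quad c_0=\frac1{8(b_1-a_1)(b_1^2-a_1^2)}.$$
For large $N$, $|t|\le c_0N$ and $x_-<x<x_+$, Proposition 3.1 gives $\nu$ explicitly. The constraint is then inactive on exactly one interval $(\alpha,\beta)$, called the band. On the band put
$$w=\begin{cases}\dfrac{w_0+w_1}2,&\nu<0,\\[2mm] \dfrac{2w_0w_1}{w_0+w_1},&\nu>0,\end{cases}\qquad
w_0=r\sqrt{\frac{k+a_1}{k+b_1}},\quad w_1=\frac1\rho\sqrt{\frac{k+a_1}{k+b_1}}.\tag{1.2}$$
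Throughout, $T=|x|+|t|$.

**Theorem 1.1 (Asymptotics uniform in $N$).** Fix $\eta>0$. The following hold for $|t|\le c_0N$ and $T\ge T_0$, with $T_0$ and all constants independent of $N,x,t$.

(i) **Elliptic region.** If $x_-+\eta N\le x\le x_+-\eta N$, then
$$u_N=\mathcal U(\vartheta;\alpha,\beta)+O(T^{-1/3}\log T),\qquad \vartheta=-\int_a^b\nu\,dk-\frac{\beta}{2\pi K}\int_\alpha^\beta\frac{\log w}{|R|}\,dk.$$

(ii) **Exterior region.** If $x\ge x_++\eta N$ or $x\le x_--\eta N$, then $u_N=O(e^{-cN})$.

In the next theorem $R,K,Q_1,Q_2$ belong to $(\alpha,\beta)=(a_1,b_1)$. Let $\Lambda=xQ_1-12tQ_2$, define $w$ by (1.2) with $-\Lambda$ in place of $\nu$, and set
$$\phi=-\frac1\pi\int_{a_1}^{b_1}\frac{\log w}{|R|}\,dk,\qquad \vartheta_\infty=\frac{b_1}{2K}\big(x-2(a_1^2+b_1^2)t+\phi\big),$$
$$\mathcal D(x,t)=\frac{b_1}{48K(a_1+b_1)^2}\Big(\frac{\Lambda(a_1)^3}{a_1^2}+\frac{\Lambda(b_1)^3}{b_1^2}\Big).$$

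**Theorem 1.2 (The gas and its range of validity).**

(i) As $T\to\infty$, uniformly in all directions,
$$u_\infty=\mathcal U(\vartheta_\infty;a_1,b_1)+O(T^{-1/3}\log T).$$

(ii) There is $c>0$ such that, for $T_0\le T\le cN$,
$$u_N=\mathcal U\big(\vartheta_\infty-N^{-2}\mathcal D;a_1,b_1\big)+O\big(T^{-1/3}\log T+T/N+T^5/N^4\big).$$

(iii) $\sup_{|x|+|t|\le T_N}|u_N-u_\infty|\to0$ if and only if $T_N=o(N^{2/3})$.

In the three sectors of [5], $\phi$ equals $\phi_{\rm sup}$, $\phi_{\rm mid}$ and $\phi_{\rm sub}$. Part (i) thus extends those formulas across the critical rays. On a fixed noncritical ray, the rates $t^{-1}$ and $t^{-1/2}$ stated in [5] are sharper than ours.

For later times, let $A_{ij}=|k_i-k_j|/(k_i+k_j)$. Put $v_j=r(k_j)B_N(-k_j)$ for even $j$ and $v_j=B_N(-k_j)/\rho(k_j)$ for odd $j$. The free soliton positions are
$$x_j(t)=4k_j^2t+\frac{\log(v_jP_j)}{2k_j},\qquad P_j=\prod_{i>j}A_{ij}\Big/\prod_{i<j}A_{ij}.$$
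Put $L_j=\log(r\rho)(k_j)$ and $\varrho_j=8k_jh^{-1}e^{-k_j(x_{j+1}-x_{j-1})/2}$, with $\varrho_1=\varrho_{2N}=0$. Let $\Psi(\varrho;L)$ solve the radial sinh-Gordon form of Painlevé III,
$$\Psi''+\varrho^{-1}\Psi'+\sinh\Psi=0,\qquad\Psi(0)=L,\quad\Psi'(0)=0.\tag{1.3}$$

**Theorem 1.3 (Resolution into solitons).** Let
$$t_N=\frac{N(2\log N-\log\log N)}{8a_1^2(b_1-a_1)}.$$

(i) For each $C_0$, as $N\to\infty$, uniformly for $x\in\mathbb R$ and $t\ge t_N-C_0N$,
$$u_N=-2\sum_{j=1}^{2N}k_j^2\operatorname{sech}^2\Big(k_j(x-x_j)-\frac{(-1)^j}4\big(\Psi(\varrho_j;L_j)-L_j\big)\Big)+o(1).$$

(ii) Suppose $r(a_1)\rho(a_1)\ne1$. Then $u_N+2\sum_jk_j^2\operatorname{sech}^2(k_j(x-x_j))\to0$ uniformly for $x\in\mathbb R$, $t\ge t_N'$, if and only if $(t_N'-t_N)/N\to+\infty$.

We do not treat the fronts $x\approx x_\pm$, or times between $c_0N$ and $t_N-C_0N$.

Problem (1.1) is of Lax–Levermore type [12], and modulated waves were derived from such problems in [13, 14]. Two features are different here: the norming constants alternate, and the estimates must survive the degeneration $T/N\to0$. We therefore use an extremal problem in place of local parametrices. This follows the approach of Widom [15] and Totik [16] to orthogonal polynomials. We combine it with particle–hole duality [17] and a $\bar\partial$-correction in the spirit of [18].

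Section 2 sets up the extremal problem. Section 3 proves Theorems 1.1 and 1.2, and Section 4 proves Theorem 1.3.

## 2. A variational characterization of the $2N$-soliton solution

Let $\mathcal B=\prod_{j=1}^{2N}\frac{k-k_j}{k+k_j}$ and $f=Y_2\prod_{j\text{ odd}}\frac{k-k_j}{k+k_j}$. The residue conditions become
$$f(k)=1-\sum_j\frac{\mu_jf(k_j)}{k+k_j},\qquad\mu_j=\frac{v_je^{-2\theta(k_j)}}{|\mathcal B'(k_j)|}>0.\tag{2.1}$$
Hence $u_N=-2\partial_x^2\log\mathcal Z$, where $\mathcal Z=\det(I+\operatorname{diag}(\mu)\mathcal K)$ and $\mathcal K_{ij}=1/(k_i+k_j)$.

Let $H^2$ be the Hardy space of the right half-plane, with $\|g\|^2=\frac1{2\pi}\int|g(iy)|^2dy$. Its reproducing kernel at $k_j$ is $1/(k+k_j)$. So (2.1) is the Euler–Lagrange equation of
$$J(\mu)=\min_{f\in1+H^2}\Big(\|f-1\|^2+\sum_j\mu_j|f(k_j)|^2\Big).\tag{2.2}$$
The minimum equals $\sum_j\mu_jf(k_j)=-\partial_x\log\mathcal Z$. Thus $u_N=2\partial_xJ$.

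The inverse of the Cauchy matrix is $(\mathcal K^{-1})_{ij}=\mathcal K_{ij}/(\mathcal B'(k_i)\mathcal B'(k_j))$. Therefore $\mathcal Z(\mu)=\mathcal Z(\mu^*)\det\mathcal K\prod_j\mu_j$, where $\mu_j^*=1/(\mu_j\mathcal B'(k_j)^2)$. Differentiating in $x$ gives the duality
$$J(\mu)+J(\mu^*)=2\sum_jk_j.\tag{2.3}$$
The masses $\mu^*$ again have the form (2.1), with $(x,t,v_j)$ replaced by $(-x,-t,1/v_j)$.

We have $\prod_{i\neq j}|k_j-k_i|=h^{2N-1}(j-1)!\,(2N-j)!$ and $v_j=w_{j\bmod2}(k_j)(1+O(h))$. Stirling's formula and the midpoint rule give
$$\mu_j=\frac h{2\pi}\,w_{j\bmod 2}(k_j)\,e^{U^1(k_j)/h-2\theta(k_j)}\Big(1+O\Big(\frac h{\operatorname{dist}(k_j,\{a,b\})}\Big)\Big).\tag{2.4}$$

We use two standard facts.

**(A)** Reflectionless potentials with spectrum in $[-b_1^2,\infty)$ are analytic and uniformly bounded in a fixed strip about the real $x$-axis [20].

**(B)** Let $g$ be analytic and bounded by a fixed constant in a fixed disc about $0$, with $|g|\le\varepsilon<\frac12$ on the real diameter. Then $g^{(l)}(0)=O(\varepsilon|\log\varepsilon|^l)$. This follows from Bernstein's inequality for the Taylor polynomial of degree $C|\log\varepsilon|$.

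**Proposition 2.1.** Let $B(k)=\sqrt{(k-a_1)/(k-b_1)}$. The functions $u_N$ converge locally uniformly to the gas of [5] with reflection coefficients $\hat r=r|B|$ and $\hat\rho=\rho/|B|$.

*Proof.* Let $\Gamma$ closely encircle $[a_1,b_1]$, and put $\tilde\rho=\rho/(1+r\rho)$. The residue conditions say that
$$\tilde Y_1=Y_1-rB_Ne^{-2\theta}Y_2,\qquad\tilde Y_2=Y_2+\tilde\rho B_N^{-1}e^{2\theta}\tilde Y_1$$
are analytic inside $\Gamma$. Near $\Gamma$ we have $B_N\to B$. Replacing $B_N$ by $B$ gives the gas problem of [5] with $(r_1,\rho_1)=(r,\tilde\rho)$. (The difference between $\rho$ and $\tilde\rho$ is not recorded there. It only relabels the data, since every $\rho_1>0$ with $r_1\rho_1<1$ occurs.)

Consider a real solution of the limit problem that vanishes at infinity. Up to a function analytic inside $\Gamma$,
$$Y_1Y_2=re^{-2\theta}\tilde Y_2^2B-(1-r\tilde\rho)\tilde\rho e^{2\theta}\tilde Y_1^2B^{-1}.$$
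Both $B-1$ and $1-B^{-1}$ have the form $\int d\sigma(s)/(k-s)$ with $\sigma\ge0$. Deforming $\Gamma$ to the imaginary axis gives
$$0\le\frac1{2\pi i}\oint_\Gamma Y_1Y_2\,dk=-\|Y_2\|^2,$$
so $Y=0$.

The solutions for finite $N$, divided by their maxima on $\Gamma$, form a normal family near $\Gamma$. These maxima stay bounded, since otherwise a limit would be a nonzero solution vanishing at infinity. Every limit point solves the gas problem, and the same argument shows that it is unique. By (A) and the KdV equation, the $u_N$ are equicontinuous, which completes the proof. ∎

The weights in the phases of [5] differ from $w$ by the factor $|B(k)|/B(-k)$. This factor does not contribute to $\phi$, as one sees by integrating the odd function $R^{-1}\log(B(k)/B(-k))$ over the imaginary axis and deforming onto the band.

## 3. Behavior of the potential for $|t|\le c_0N$

### 3.1. The $g$-function

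Put $(X,\tau)=2h(x,t)$. For $p=(p_a,p_b)$ in the disc $|p|^2<b^2-a^2$, define
$$\alpha^2=a^2+p_a^2,\quad\beta^2=b^2-p_b^2,\quad s_a=\frac{p_a}{\sqrt{\beta^2-a^2}},\quad s_b=\frac{p_b}{\sqrt{b^2-\alpha^2}},\quad\zeta=\sqrt{\frac{k^2-\beta^2}{k^2-\alpha^2}},$$
$$W=2\operatorname{artanh}(s_a\zeta)-2\operatorname{artanh}(s_b/\zeta)-12\tau R.$$
Determine $\tau=\tau(p)$ by $\operatorname{Re}\int_0^{k_0}W\,dk=0$, where the path runs through the upper half-plane to any $k_0\in(\alpha,\beta)$. Determine $X=X(p)$ by $W=X-12\tau k^2+O(k^{-2})$. Both functions are odd in $p$ and real analytic in $(p,a,b)$.

Define $\tau_0$ by $6\tau_0(b^2-a^2)=0.78$. For large $N$, the condition $|t|\le c_0N$ implies $|\tau|\le0.98\,\tau_0$.

**Proposition 3.1.** The map $p\mapsto(X,\tau)$ is a diffeomorphism of $\{|\tau(p)|<\tau_0\}$ onto $\Omega=\{|\tau|<\tau_0,\ x_-<x<x_+\}$. The minimizer of (1.1) is $\nu=\operatorname{Im}W_+/(2\pi h)$. With $M=\int\nu$,
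$$\partial_xM=-\frac\beta{2K},\qquad\partial_tM=\frac{\beta(\alpha^2+\beta^2)}K,\qquad\partial_x\int2k\nu\,dk=-c_1-\frac{\alpha^2+\beta^2}2.\tag{3.1}$$

*Proof. Step 1: the variational conditions.* Let $\sigma_a,\sigma_b$ be the signs of $s_a,s_b$. The proposed density equals $\sigma_a/2h$ on $(a,\alpha)$ and $\sigma_b/2h$ on $(\beta,b)$. We call such an interval *saturated* if the sign is $+$, and *void* if it is $-$. By Liouville's theorem,
$$\Phi(k)=\theta(k)+\int_a^b\log\frac{k+s}{k-s}\,\nu(s)\,ds$$
satisfies $\Phi'=W/2h$. The choice of $\tau$ gives $\operatorname{Re}\Phi=0$ on the band.

Put $g=6\tau(\beta^2-\alpha^2)$, $P=1-s_as_b$ and $P_0=1-\max(s_a^2,s_b^2)\le P$. Since $P_0\ge(\beta^2-\alpha^2)/(b^2-a^2)$, we have $|g|\le0.78P_0$. On the band $\zeta_+=iy$ with $y>0$, and $W_+=i\omega$, where
$$\omega=2\arctan\frac\Upsilon P-\frac{2g}{y+1/y},\qquad\Upsilon=s_ay+\frac{s_b}y.$$
Now $\operatorname{arccot}(\pm\Upsilon/P)\ge\arctan\frac P{y+1/y}\ge\frac\pi4\frac P{y+1/y}$, and $0.78<\pi/4$. Hence
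$$\pi\mp\omega\asymp\operatorname{arccot}(\pm\Upsilon/P)>0.\tag{3.2}$$

On $(\beta,b)$ we have $0<\zeta<|s_b|$ and
$$-\frac{\sigma_b}2\operatorname{Re}W=\operatorname{artanh}\frac{P\zeta}{|s_b|-\sigma_bs_a\zeta^2}+\frac{\sigma_bg\zeta}{1-\zeta^2}\ge(P_0-|g|)\,\zeta.\tag{3.3}$$
Indeed, $P(1-\zeta^2)/(|s_b|-\sigma_bs_a\zeta^2)$ is monotone in $\zeta$, with end values $P/|s_b|$ and $(1-s_b^2)/|s_b|$. In the same way, $\frac{\sigma_a}2\operatorname{Re}W\ge(P_0-|g|)/\zeta$ on $(a,\alpha)$.

Thus $|\nu|<1/2h$ on the band, $\operatorname{Re}\Phi>0$ on voids, and $\operatorname{Re}\Phi<0$ on saturated intervals. These are the variational conditions of the strictly convex problem (1.1). So $\nu$ is its minimizer. Since $\nu$ determines $p$, the map is injective.

*Step 2: the differential.* Let a dot denote a derivative in $p$ at fixed $k$. The logarithmic singularities of $W$ do not move, so $R\dot W$ is a quadratic polynomial in $k^2$. The two normalizations of $W$, together with $\int_0^\alpha Q_j/R=0$, give
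$$R\dot W=\dot XQ_1-12\dot\tau Q_2.\tag{3.4}$$
Direct differentiation gives
$$R\dot W|_\alpha=-2\sqrt{\beta^2-a^2}\,(P+gs_a)\,\dot p_a,\qquad R\dot W|_\beta=-2\sqrt{b^2-\alpha^2}\,(P+gs_b)\,\dot p_b.\tag{3.5}$$
As $|g|<P$, the differential is invertible.

Legendre's relation gives $\int_\alpha^\beta Q_1/|R|=\pi\beta/2K$, and $6Q_2=(\alpha^2+\beta^2)Q_1+2R\,(kR)'$. With (3.4) these yield the first two formulas in (3.1). The third is the $k^{-2}$ coefficient of $\dot W$.

*Step 3: the image.* The minimizer is one of the constants $\mp1/2h$ exactly when $x\ge x_+$ or $x\le x_-$. So the image is an open subset of $\Omega$, and it contains $0$.

Suppose that $p$ approaches the boundary of the disc while $(X,\tau)$ converges. Then $\beta-\alpha\to0$. Along a subsequence, $\nu$ tends to a step function with values $\pm1/2h$ that satisfies the variational inequalities. At an interior jump, $\theta+U^\nu$ would increase with infinite slope toward the saturated side, contradicting these inequalities. Hence the limit is constant, and the limit point is outside $\Omega$. The image is therefore closed in the connected set $\Omega$. ∎

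In the region of Theorem 1.1(i), $p$ stays in a compact set. In particular,
$$\beta-\alpha\asymp1,\qquad|g|\lesssim|s_a|+|s_b|\asymp hT\lesssim1.$$
Let $\mathcal S$ consist of $a,\alpha,\beta,b$ and the zeros of $\nu$ in the band. Put
$$d(k)=\operatorname{dist}(k,\{a,\alpha,\beta,b\}),\qquad\delta(k)=\operatorname{dist}(k,\mathcal S),\qquad n=\nu+\frac1{2h}.$$

**Lemma 3.2.**

(a) The density $\nu$ has at most one zero in the band. For $k$ in the band, $\kappa=\min(|\nu|,\frac1{2h}-|\nu|)$ satisfies $\kappa\gtrsim T\delta/\sqrt d$. Moreover, $|\Phi''|\lesssim\kappa(k)/\delta(k)$ in the upper half-disc of radius $c\delta(k)$ about $k$.

(b) On voids, $\operatorname{Re}\Phi\gtrsim Td^{3/2}$.

(c) On the support of $n$, $(hn)^2$ is comparable to a concave function.

*Proof.* Part (b) follows from (3.3). By (3.2), $(hn)^2\asymp\min\big(1,(k-\alpha)/s_a^2,(\beta-k)/s_b^2\big)$, where the second entry is kept only if $s_a<0$, and the third only if $s_b<0$. This gives (c).

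For (a), put $\lambda=k^2$ and write $W/R=\sigma_aS_a+\sigma_bS_b$, where
$$S_a=I_a+e_a,\quad S_b=I_b-e_b,\quad I_a=\int_{a^2}^{\alpha^2}\frac{d\lambda'}{|R|\,(\lambda-\lambda')},\quad I_b=\int_{\beta^2}^{b^2}\frac{d\lambda'}{|R|\,(\lambda'-\lambda)}.$$
The constants $e_a,e_b$ are chosen so that $RS_a$ and $RS_b$ each satisfy the integral condition imposed on $W$.

On $(0,\alpha)$ we have $R<0$ and $\operatorname{Re}RI_a=2\operatorname{Re}\operatorname{artanh}(|s_a|\zeta)\ge0$. Hence $0\le e_a\lesssim|s_a|$. The constant $e_b$ is a weighted mean over $(0,\alpha)$ of the increasing function $I_b$, so $I_b(\alpha^2)-e_b\asymp|s_b|\asymp e_b$. Thus $S_a\asymp I_a$ and $S_b\asymp I_b$ on the band, that is,
$$\omega_a:=|R|S_a\asymp\min(1,|s_a|y),\qquad\omega_b:=|R|S_b\asymp\min(1,|s_b|/y).$$
Since $(y+1/y)^{-1}\asymp\sqrt d$, we get $\omega_a+\omega_b\gtrsim hT\sqrt d$.

If $s_as_b\ge0$, then $|\omega|=\omega_a+\omega_b$. Otherwise the integrals give $-I_a'/I_a\asymp(\lambda-\alpha^2)^{-1}$ and $I_b'/I_b\asymp(\beta^2-\lambda)^{-1}$. So $\log(\omega_b/\omega_a)$ has derivative $\gtrsim1/d$, and $\omega$ has exactly one zero. In both cases $|\omega|\gtrsim(\omega_a+\omega_b)\delta/d$. By (3.2),
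$$\pi-|\omega|\gtrsim(1+|s_a|y+|s_b|/y)^{-1}\gtrsim\sqrt d.$$
These bounds give the estimate of $\kappa$. Finally, within distance $cd$ of $k$,
$$d\,|W'|\lesssim\frac{|s_a|y}{1+s_a^2y^2}+\frac{|s_b|/y}{1+s_b^2/y^2}+\frac{|g|}{y+1/y}\lesssim\min(\omega_a+\omega_b,\ \pi-|\omega|),$$
which gives the estimate of $\Phi''$. ∎

### 3.2. The outer model

Put $\Delta=\frac\beta K\int_\alpha^\beta\frac{\log w}{|R|}$, so that $\vartheta=-M-\Delta/2\pi$. Define
$$\log D(k)=\frac{kR(k)}\pi\Big(\int_\alpha^\beta\frac{\log w(s)\,ds}{|R(s)|(s^2-k^2)}-\int_0^\alpha\frac{\Delta\,ds}{|R(s)|(s^2-k^2)}\Big).$$
Then $|D|\asymp1$, and $|D|=1$ on $i\mathbb R$. On the band $D_+D_-=1/w$, and on $(0,\alpha)$ we have $D_+=e^{i\Delta}D_-$. At infinity $D=1-D_1/k+\cdots$, with $D_1=\frac1\pi\int_\alpha^\beta Q_1\log w/|R|$.

The map $k=\beta/\operatorname{sn}v$ takes the rectangle $0<\operatorname{Re}v<K$, $|\operatorname{Im}v|<K'$ onto the right half-plane cut along $(0,\beta]$. With Jacobi's functions $\Theta$ and $Z=\Theta'/\Theta$, and with $v_*=K+2K\vartheta$, let
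$$F(k)=D(k)F^0(k),\qquad F^0(k)=\frac{\Theta(0)\,\Theta(v_*+v)}{\Theta(v_*)\,\Theta(v)\sqrt{\operatorname{cn}v\operatorname{dn}v}}.$$
The quasi-periodicity of $\Theta$ gives
$$F_+=e^{-2\pi iM}F_-\ \text{ on }(0,\alpha),\qquad F=1-\frac{D_1-\beta Z(v_*)}k+O(k^{-2}).\tag{3.6}$$
Near $[a,b]$ we have $|F|\lesssim d^{-1/4}$. The same bound holds for the continuation $F^\sharp$ of $F_-$ across the band, up to distance $c\delta$.

The addition formula for $\Theta$ gives $F^0(k)F^0(-k)=(k^2-\alpha^2\operatorname{sn}^2v_*)/R$. This function equals $|F|^2$ on $i\mathbb R$, and $\mp iw|F_+|^2$ on the two sides of the band. By Cauchy's theorem,
$$\frac1{2\pi}\int_{\mathbb R}\big(|F(iy)|^2-1\big)dy+\frac1\pi\int_\alpha^\beta w|F_+|^2dk=0.\tag{3.7}$$

### 3.3. Discretization of the density

Let $G(k)=\exp\big(-\int_a^b\log\frac{k+s}{k-s}\,n(s)\,ds\big)$.

**Lemma 3.3.** There are intervals $I_l$ partitioning the support of $n$, of length $O(h^{2/3})$, and points $z_l\in I_l$, with the following properties. The product $\Pi=\prod_l\frac{k-z_l}{k+z_l}$ vanishes at every saturated $k_j$, and
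$$|\Pi/G|\asymp\varpi(k):=\min\Big(1,\min_l\frac{|k-z_l|}{|I_l|}\Big),\qquad\operatorname{Re}k\ge0.$$
Moreover, $\Pi/G=1+O(1/k)$ at infinity, uniformly in the parameters.

*Proof.* Multiply $n$ on the band by a constant $1+O(h)$ to obtain a measure $n'$ of integer mass. This changes $\log|G|$ by $O(1)$. Cut the support into consecutive intervals $I_l$ of mass one, and let $z_l$ be their centers of mass.

The intervals inside a saturated region are the lattice cells $[k_j-h/2,k_j+h/2]$, so $z_l=k_j$ there. At most two other intervals contain a saturated $k_j$. For these we take $z_l=k_j$, which is their median.

By Lemma 3.2(c), intervals $I'\subset I''$ in the support satisfy
$$\sup_{I'}n'\lesssim\frac{n'(I')}{|I'|},\qquad\Big(\frac{|I'|}{|I''|}\Big)^{3/2}\lesssim\frac{n'(I')}{n'(I'')}.$$
The second inequality bounds $|I_l|$. If $I_i$ is the interval nearest to $k$, it also gives $|I_l|/\operatorname{dist}(k,I_l)\lesssim|l-i|^{-2/3}$ for $|l-i|\ge C$. For such $l$, when $z_l$ is the center of mass,
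$$\log|k-z_l|-\int_{I_l}\log|k-s|\,dn'(s)=O(|l-i|^{-4/3}),$$
which is summable.

For the boundedly many remaining $l$, the first inequality shows that the integral is $\log(|k-z_l|+|I_l|)+O(1)$. It also shows that the discs $|k-z_l|<c|I_l|$ are disjoint. The terms with $\log|k+s|$ contribute $O(\sum|I_l|)=O(1)$. This proves the two-sided bound. At infinity, the $l$-th term of $\log(\Pi/G)$ is $O(|I_l|/|k|)$. ∎

### 3.4. The trial function

**Proposition 3.4.** Let $\varepsilon=T^{-1/3}$. In the region of Theorem 1.1(i),
$$J=\int_a^b2kn\,dk+D_1-\beta Z(K+2K\vartheta)+O(\varepsilon).\tag{3.8}$$

*Proof.* It suffices to prove the upper bound. Indeed, passing to $\mu^*$ keeps $\alpha,\beta$ and replaces $\nu$ by $-\nu$. It replaces $w$ by $1/w$, since inversion exchanges the arithmetic and harmonic means. So $D_1$ and $Z(K+2K\vartheta)$ change sign, and the two main terms add up to $2\sum k_j$. By (2.3), the upper bound for $\mu^*$ is the lower bound for $\mu$.

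Note that $h\lesssim\varepsilon^3$.

*Step 1: construction.* Let $\mathcal E=e^{i\pi(k-b)/h}$, so that $i\mathcal E(k_j)=(-1)^j$. On the band, $G_-=\mathcal Ee^{2\Phi_+}G_+$. Put $\gamma=0$ where $\nu<0$, and $\gamma=(w_1-w_0)/(w_1+w_0)$ where $\nu>0$. In the lenses $0\le\operatorname{Im}k\le c\delta(\operatorname{Re}k)$ define
$$S=\begin{cases}i\gamma\mathcal EF+(\mathcal E-i\gamma)e^{2\Phi}F^\sharp&\text{over the band},\\ \mathcal E^2F&\text{over saturated intervals},\\0&\text{elsewhere}.\end{cases}$$
Let $\psi$ be a Lipschitz cutoff that equals $1$ on the lower half of each lens and $0$ outside it, with $|\nabla\psi|\lesssim1/\delta$.

For $z\in\mathcal S$ put $d_z=d(z)+\varepsilon^2$ and $\ell_z=\varepsilon^{3/2}d_z^{1/4}$, so that $\varepsilon^2\le\ell_z\le\varepsilon\sqrt{d_z}\le d_z$. Let $\chi$ be the product over $z$ of smooth cutoffs that vanish for $|k-z|\le\ell_z$ and equal $1$ for $|k-z|\ge2\ell_z$. Define
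$$f_0=\chi\,G\,(F+\psi S)\quad(\operatorname{Im}k>0),\qquad f_0(\bar k)=\overline{f_0(k)}.$$

We have $\int n=N+M$. By (3.6), $GF$ has no jump on $(0,a)$ or on voids, while $(GF)_-=\mathcal E^2(GF)_+$ on saturated intervals. On the band,
$$f_0=2\chi\operatorname{Re}\big(G_+F_+(1+i\gamma\mathcal E)\big).\tag{3.9}$$
So $f_0$ is real on the positive axis, hence continuous across it. It vanishes at saturated $k_j$, where $\mathcal E^2=-1$.

*Step 2: the $\bar\partial$-correction.* By Lemma 3.2(a), over the band
$$\operatorname{Re}\Phi(k+iy)=-\pi\nu(k)y+O(\kappa y^2/\delta).$$
For small $c$, this gives $|S|\lesssim d^{-1/4}$ in all lenses, and $|S|\lesssim d^{-1/4}\exp(-c'T\delta^2/\sqrt d)$ on the support of $\nabla\psi$.

Let $k\in\operatorname{supp}\chi$. If $z$ is the nearest point of $\mathcal S$, then $d(k)\gtrsim d_z$ and $T\delta^2/\sqrt d\gtrsim(|k-z|/\ell_z)^{3/2}$. We also have $d(k)\gtrsim d_z$ whenever $|k-z|\le2\ell_z$. Hence
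$$|\bar\partial f_0/G|\lesssim\sum_{z\in\mathcal S}V_z,\qquad V_z(k)=d_z^{-1/4}\ell_z^{-1}(1+|k-z|/\ell_z)^{-3}.$$
Set
$$f=f_0-\Pi\,\mathcal C,\qquad\mathcal C(k)=\frac1\pi\iint\frac{\bar\partial f_0(s)}{\Pi(s)(k-s)}\,dA(s).$$
The simple poles of $1/\Pi$ are integrable. So $f$ is analytic in the right half-plane, belongs to $1+H^2$, and vanishes at the saturated $k_j$. We claim that
$$|\Pi\mathcal C/G|(k)\lesssim\sum_zd_z^{-1/4}(1+|k-z|/\ell_z)^{-1}.\tag{3.10}$$

By Lemma 3.3, we must integrate $V_z(s)$ against $\varpi(k)/(\varpi(s)|k-s|)$. Where $\varpi(s)=1$, this gives (3.10) directly. Where $\varpi(s)=|s-z_l|/|I_l|$, the kernel is at most
$$\min\Big(\frac1{|s-z_l|}+\frac1{|k-s|},\ \frac{|I_l|}{|s-z_l|\,|k-s|}\Big).$$
Since $|I_l|\lesssim\ell_z$, its integral over $|s-z_l|\le|I_l|$ is $\lesssim|I_l|(1+|k-z_l|/\ell_z)^{-1}$. The sum over $l$ is then $\lesssim\int_{\mathbb R}V_z(s)(1+|k-s|/\ell_z)^{-1}ds$, which proves (3.10).

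In the same way, $\bar\partial f_0/\Pi$ has $L^1$ norm $O(\varepsilon)$. So $\mathcal C=c_*/k+O(\varepsilon/k^2)$ at infinity, with $c_*=O(\varepsilon)$ real by symmetry.

*Step 3: the imaginary axis.* Write $f=1-f_1/k+\cdots$. By (3.6), $f_1$ equals the right side of (3.8). Since $\frac1\pi\int\operatorname{Re}(1-f(iy))\,dy=f_1$, (2.2) gives
$$J\le f_1+\frac1{2\pi}\int\big(|f(iy)|^2-1\big)dy+\sum_j\mu_j|f(k_j)|^2.$$
On $i\mathbb R$ we have $|f|^2=|F-\Pi\mathcal C/G|^2=|F|^2+O(\varepsilon/(1+y^2))$, because $c_*$ is real. In view of (3.7), it remains to show that
$$\sum_j\mu_j|f(k_j)|^2=\frac1\pi\int_\alpha^\beta w|F_+|^2dk+O(\varepsilon).\tag{3.11}$$

*Step 4: the lattice sum.* Saturated sites contribute nothing. At the other sites, (2.4) gives
$$\mu_j|G(k_j)|^2=\frac h{2\pi}w_{j\bmod2}\,e^{-2\operatorname{Re}\Phi}\big(1+O(\min(1,h/d))\big)\lesssim h.$$
By (3.10) and $|f_0/G|\lesssim\chi d^{-1/4}$, replacing $f$ by $f_0$ changes the sum by
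$$O\Big(\sum_z\ell_zd_z^{-1/2}\log(2+d_z/\ell_z)\Big)=O(\varepsilon).$$
By Lemma 3.2(b), voids contribute $O\big(\int d^{-1/2}e^{-cTd^{3/2}}\big)=O(\varepsilon)$. By (3.9), the band contributes
$$\frac h\pi\sum_j\chi^2\,w_{j\bmod2}\,\big(1+(-1)^j\gamma\big)^2\Big(|F_+|^2+\operatorname{Re}\big(\mathcal E^{-1}e^{-2\Phi_+}F_+^2\big)\Big)+O(h/\varepsilon).$$

The average of $w_{j\bmod2}(1+(-1)^j\gamma)^2$ over the two parities is $w$. So the first term is a Riemann sum for the integral in (3.11). The quadrature error is $O(h/\varepsilon)$, and removing $\chi$ costs $O(\sum_z\ell_zd_z^{-1/2})=O(\varepsilon)$.

On each parity class $\mathcal E$ is constant. The second term there has the form $\operatorname{Re}\sum hA(k_j)e^{-2\Phi_+(k_j)}$, where $A$ is supported in $\delta\ge\varepsilon^2$ and $|A|+\delta|A'|\lesssim d^{-1/2}$. The phase increments have size $2\pi\int_{k_j}^{k_{j+2}}|\nu|$. They lie at distance $\gtrsim h\kappa$ from $2\pi\mathbb Z$, and consecutive increments differ by $O(h^2\kappa/\delta)$. Summation by parts bounds the sum by a constant times
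$$\int_{\delta\ge\varepsilon^2/2}\frac{dk}{\sqrt d\,\kappa\,\delta}\lesssim\frac1T\int_{\delta\ge\varepsilon^2/2}\frac{dk}{\delta^2}\lesssim\varepsilon.$$
This proves (3.11). ∎

### 3.5. The elliptic and exterior regions

*Proof of Theorem 1.1.* Replace $x$ by $x+x'$ with $|x'|\le1$. By Proposition 3.1, $p$ changes by $O(h)$. In the band coordinate $y$ we have $dk/|R|=|dy|/(k(1+y^2))$. At fixed $y$, the function $\omega$ changes by $O(h/\sqrt d)$, whereas $|\omega|\gtrsim hT\delta/\sqrt d$. So its sign can change only where $\delta\lesssim1/T$. That set has measure $O(T^{-1/2})$ for $dk/|R|$. Hence $\Delta$ and $D_1$ change by $O(T^{-1/2})$.

With all parameters evaluated at $x$, formulas (3.8) and (3.1) now give
$$J(x+x')-J(x)=-\Big(c_1+\frac{\alpha^2+\beta^2}2\Big)x'-\beta\big(Z(v_*+\beta x')-Z(v_*)\big)+O(\varepsilon).$$
By (A) and (B), we may differentiate at $x'=0$ with error $O(\varepsilon\log T)$. Since $Z'=\operatorname{dn}^2-E/K$, this is part (i).

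Differentiating (2.2) gives $u_N=-4\sum k_j\mu_jf(k_j)^2$ at the minimizer. Hence $|u_N|\le4bJ\le4b\sum\mu_j$. By (2.4), this is exponentially small for $x\ge x_++\eta N$. The other side follows from (2.3). ∎

### 3.6. The gas region

*Proof of Theorem 1.2.* The function $hM$ is odd and analytic in $(X,\tau)$. We expand it at $0$, with $K,Q_j,\Lambda$ taken for now at $(a,b)$. By (3.4) and (3.5),
$$(p_a,p_b)=-\frac{h\,(\Lambda(a),\Lambda(b))}{\sqrt{b^2-a^2}}+O\big((hT)^3\big).$$
The standard formula for $dK/dm$ gives
$$\frac\beta{2K(\alpha/\beta)}=\frac b{2K}\Big(1-\frac{Q_1(a)p_a^2/a^2+Q_1(b)p_b^2/b^2}{2(b^2-a^2)}+O(|p|^4)\Big).$$
Insert these in the first two formulas of (3.1) and integrate. For the $t$-derivative, use $6Q_2(k)=3k^4-a^2b^2+(a^2+b^2)c_1$ at $k=a,b$. The result is
$$-M=\frac b{2K}\Big(x-2(a^2+b^2)t-\frac{h^2}{6(b^2-a^2)^2}\Big(\frac{\Lambda(a)^3}{a^2}+\frac{\Lambda(b)^3}{b^2}\Big)\Big)+O(h^4T^5).$$
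Replacing $(a,b)$ by $(a_1,b_1)$ costs $O(T/N)$ and turns the cubic term into $-\mathcal D/N^2$.

Next we compare the weights. The function $\tilde\omega=2\Upsilon/P-2\tan\frac g{y+1/y}$ has the sign of $\omega$, and $|\tilde\omega|\ge|\omega|$. At fixed $y$, it differs from the function $-2h\Lambda/|R|$ for $(a_1,b_1)$ by $O\big(hT(h^2T^2+h)/\sqrt d\big)$. So $\nu$ and $-\Lambda$ have the same sign except where $\delta\lesssim h^2T^2+h$. The two integrals of $\log w/|R|$ therefore differ by $O(T/N+N^{-1/2})$. This proves (ii).

Part (i) follows by letting $N\to\infty$ in (ii). If $T_N=o(N^{2/3})$, then (i), (ii) and Proposition 2.1 give the convergence in (iii).

Conversely, suppose $T_N\ge cN^{2/3}$ along a subsequence. Take $t=0$ and let $x$ range over one period near $c'N^{2/3}$, with $c'>0$ small. Since $Q_1>0$ on $[a_1,b_1]$, the shift $\mathcal D/N^2$ tends to a number in $(0,1)$. The least period of $\mathcal U$ is $1$, so $u_N-u_\infty$ does not tend to zero uniformly. ∎

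## 4. Behavior of the potential for $t\ge t_N-C_0N$

*Proof of Theorem 1.3. Step 1: spacings.* With $e_l=2a_1+lh$, we have $\log P_j=O(N)$ and
$$\frac{P_{j-1}}{P_j}=h^2(j-1)(2N-j+1)\frac{e_je_{2N+j}}{e_{2j-2}e_{2j-1}^2e_{2j}}.\tag{4.1}$$
Therefore
$$d_j:=x_j-x_{j-1}=4ht(k_j+k_{j-1})-\frac{\log\big(h^2(j-1)(2N-j+1)\big)}{2k_j}+O(1).$$
In particular $d_j\asymp ht\gtrsim\log N$. Put $\sigma=16a_1^2h(t-t_N)$, which is bounded below, and fix a large $C_1$. If $ht\le C_1\log N$, then
$$h^{-2}e^{-2k_jd_j}\asymp(j-1)(2N-j+1)e^{-16htk_j^2}\lesssim e^{-\sigma}.\tag{4.2}$$
For bounded $\sigma$, the last bound is attained up to a constant when $j\asymp N/\log N$. If $ht>C_1\log N$, then $e^{-a_1d_j}\le N^{-3}$.

*Step 2: a sum over partitions.* Expand
$$\mathcal Z=\sum_{S\subset\{1,\dots,2N\}}\ \prod_{i\in S}\frac{\mu_i}{2k_i}\prod_{i<i'\in S}A_{ii'}^2=\sum_{j=1}^{2N+1}\mathcal Z_j,$$
where $\mathcal Z_j$ collects the sets of size $2N+1-j$. The set $\{j,\dots,2N\}$ has weight $\prod_{i\ge j}E_i$, with $E_i=e^{-2k_i(x-x_i)}$.

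Any other set of that size arises by removing sites $j+m_l$ and adding sites $j-1-n_l$. Read $(m_l\,|\,n_l)$ as the Frobenius coordinates of a partition $\lambda$. Its hook product satisfies
$$H_\lambda^{-1}=\det\Big[\frac1{m_l+n_{l'}+1}\Big]\Big/\prod_lm_l!\,n_l!.$$
Substituting $A_{ii'}=h|i-i'|/(k_i+k_{i'})$ and using Cauchy's determinant, we get $\mathcal Z_j=\mathcal T_j\prod_{i\ge j}E_i$, where
$$\mathcal T_j=\sum_\lambda\frac{\Gamma_\lambda}{H_\lambda^2}\prod_{\square\in\lambda}q_{j+c(\square)},\qquad q_i=\frac{E_{i-1}}{E_iA_{i-1,i}^2}.\tag{4.3}$$
Here $c(\square)$ is the content of the box, and $q_i=0$ unless $2\le i\le2N$. The factor $\Gamma_\lambda$ is a quotient of two products of equally many, at most $4|\lambda|$, numbers $k_i+k_{i'}$ with $|i-j|,|i'-j|\le|\lambda|$. So $\Gamma_\lambda\le C^{|\lambda|}$, and $\Gamma_\lambda\to1$ for fixed $\lambda$.

*Step 3: a summable bound.* Let $x\le x_j+Cht$. Consider a hook $(m\,|\,n)$ of length $\ell=m+n+1$, and put $i_0=j-1-n$. Then
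$$\prod_{i=j-n}^{j+m}q_i\le\prod_{i=j-n}^{j+m}Ch^{-2}\exp\big(-2k_{i_0}d_i+Ch^2t\big).$$
There are three cases.

- If $ht>C_1\log N$, every factor is $O(1/N)$.
- If $ht\le C_1\log N$ and $\ell\le N/\log N$, then $(k_i-k_{i_0})d_i=O(1)$. By (4.2), every factor is bounded.
- If $ht\le C_1\log N$ and $\ell>N/\log N$, then $2a_1d_i\ge\log N$. Every factor is $O(N)=O(\ell^{3/2})$.

In all cases the product is at most $C^\ell(m!\,n!)^{3/2}$. A minor of order $l$ of the Hilbert matrix is at most $\pi^l$. So the terms of (4.3) are bounded by $C^{|\lambda|}\prod_l(m_l!\,n_l!)^{-1/2}$, whose sum is at most $\prod_{m\ge0}(1+C^{m+1}/\sqrt{m!})^2<\infty$.

Thus $1\le\mathcal T_j\le C$. Since $q_i$ is proportional to $e^{2hx}$, $\mathcal T_j$ changes by $o(1)$ over unit intervals of $x$.

*Step 4: reduction to one soliton.* Let $x\le x_{2N}+ht$, and let $x_j$ be the position nearest to $x$. By Step 3, $\mathcal Z_{j-1}/\mathcal Z_j$ and $\mathcal Z_{j+2}/\mathcal Z_{j+1}$ are $O(N^{-c})$, absent terms being zero. The $\mathcal Z_i$ are the elementary symmetric functions of the positive eigenvalues of $\operatorname{diag}(\mu)\mathcal K$, so they form a log-concave sequence. Hence
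$$\mathcal Z=(1+o(1))\,(\mathcal T_{j+1}+E_j\mathcal T_j)\prod_{i>j}E_i$$
on a unit neighborhood of $x$. By (A) and (B),
$$u_N=-2k_j^2\operatorname{sech}^2\Big(k_j(x-x_j)-\frac12\log\frac{\mathcal T_j}{\mathcal T_{j+1}}\Big)+o(1).\tag{4.4}$$
For larger $x$, monotonicity gives $\mathcal Z=1+o(1)$, so $u_N=o(1)$. It remains to evaluate the ratio in (4.4) for bounded $x-x_j$.

*Step 5: the Painlevé function.* For fixed $c$ we claim that
$$q_{j+c}=\frac{\varrho_j^2}{16}\,e^{-(-1)^{j+c}L_j}+o(1).\tag{4.5}$$
It suffices to check this along subsequences. If $ht>C_1\log N$, or if $\min(j,2N-j)$ is bounded, both sides tend to zero by Step 1. Otherwise (4.1) and $h^2t\to0$ show that $q_iv_i/v_{i-1}$ is independent of $i=j+c$, up to a factor $1+o(1)$. Also $\sqrt{q_jq_{j+1}}=(1+o(1))\varrho_j^2/16$. This proves (4.5).

We now use a result of Orlov and Scherbin [19]. For a sequence $(\gamma_i)$, the series
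$$\mathcal T^{(i)}(z)=\sum_\lambda\frac{z^{|\lambda|}}{H_\lambda^2}\prod_{\square\in\lambda}\gamma_{i+c(\square)}$$
satisfy the Toda equation
$$\big(z(\log\mathcal T^{(i)})'\big)'=\gamma_i\,\mathcal T^{(i-1)}\mathcal T^{(i+1)}/(\mathcal T^{(i)})^2.$$
Take $\gamma_i=e^{-(-1)^iL}$. The series are then entire, positive for $z\ge0$, and two-periodic in $i$. So $\Psi=L+2\log(\mathcal T^{(0)}/\mathcal T^{(1)})$ satisfies $(z\Psi_z)_z=-4\sinh\Psi$ and $\Psi(0)=L$. With $z=\varrho^2/16$, this is (1.3). Dominated convergence in (4.3) gives
$$\frac12\log\frac{\mathcal T_j}{\mathcal T_{j+1}}=\frac{(-1)^j}4\big(\Psi(\varrho_j;L_j)-L_j\big)+o(1).$$
Since $d_i\gtrsim\log N$, the other terms of the sum in (i) add up to $o(1)$. This proves (i).

If $(t_N'-t_N)/N\to+\infty$, then $\max_j\varrho_j\to0$ for $t\ge t_N'$ by Step 1, and the displacements vanish. Otherwise, along a subsequence, we can take $t=t_N+CN\ge t_N'$ and $j=\lfloor N/\log N\rfloor$. Then $\varrho_j\asymp1$ and $L_j\to\log(r\rho)(a_1)\ne0$. For $L\neq0$, the energy $\frac12\Psi'^2+\cosh\Psi$ decreases strictly, so $|\Psi(\varrho;L)|<|L|$ for all $\varrho>0$. The displacement of the $j$-th soliton therefore stays away from zero. This proves (ii). ∎
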